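\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\ca}{cap}
\newcommand{\capv}{\operatorname{cap}_{\mathrm{var}}}

\begin{document}

\title[Equivalence of $p$-parabolic capacities]{A short proof of the equivalence of two notions of $p$-parabolic capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

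\begin{abstract}
We give a short, self-contained proof of the theorem of Moring and Scheven that the variational capacity and the nonlinear parabolic capacity of a compact set are comparable for all $1<p<\infty$. The proof is based on a minimax argument and needs no existence, comparison or regularity theory for the parabolic $p$-Laplace equation. It removes the $p$-fatness assumption on the complement of the domain and gives a constant that depends only on $p$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with two capacities associated with the equation
\begin{equation}\label{eq:pde}
\partial_t u-\Div\big(|\nabla u|^{p-2}\nabla u\big)=\mu,\qquad 1<p<\infty,
\end{equation}
in a cylinder $\Omega_T=\Omega\times(0,T)$. The nonlinear parabolic capacity $\ca$ of a compact set is the largest mass that the set can carry while the solution of~\eqref{eq:pde} stays below $1$. The variational capacity $\capv$ is the least energy of a smooth function that is at least $1$ on the set. The first notion is tied to potential theory, whereas the second is easier to estimate. We recall both in Section~\ref{sec:def}.

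\subsection*{Earlier results}
For the heat equation, the equivalence of the two approaches is due to Pierre~\cite{Pierre}. For nonlinear equations, a variational capacity was studied by Droniou, Porretta and Prignet~\cite{DPP}. The capacity $\ca$ was introduced by Kinnunen, Korte, Kuusi and Parviainen~\cite{KKKP}, and it appears in the recent Wiener criterion of Avelin and Parviainen~\cite{AP}. Avelin, Kuusi and Parviainen~\cite{AKP} compared it with an intrinsically scaled variational capacity in the degenerate case. Moring and Scheven~\cite[Theorem~1.1]{MS} introduced the functional used here and proved $\capv\approx\ca$ for all $1<p<\infty$. They assume that $\R^n\setminus\Omega$ is uniformly $p$-fat, and their constant depends on $n$, $p$ and the fatness parameter.

The proof in~\cite{MS} follows the scheme of~\cite{Pierre,AKP} and passes through a third capacity, defined by the energy of supercaloric functions. It relies on the representation of $\ca$ by the Riesz measure of a balayage from~\cite{KKKP}, on obstacle problems, comparison principles and boundary regularity, on Hardy's inequality and, for small $p$, on extinction in finite time.

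\subsection*{Equivalence of the capacities}
We prove the following statement, which contains \cite[Theorem~1.1]{MS}, without any of these tools.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $0<T\le\infty$, and let $\Omega\subset\R^n$ be any bounded open set. Then every compact set $K\subset\Omega_T$ satisfies
$$
c^{-1}\ca(K,\Omega_\infty)\le\capv(K,\Omega_T)\le c\,\ca(K,\Omega_\infty)
$$
with $c=2\cdot3^{\max\{p,p'\}}$.
\end{theorem}

The first inequality is obtained by testing~\eqref{eq:pde}, see Proposition~\ref{prop:lower}. For the second one, we look for a measure $\mu$ on $K$ and functions $0\le u,w\le1$ with
\begin{equation}\label{eq:formal}
\partial_tu-\Div\xi=\mu=-\partial_tw-\Div\eta,\qquad u+w\ge1\ \text{ on }K,
\end{equation}
where $\xi=|\nabla u|^{p-2}\nabla u$ and $\eta=|\nabla w|^{p-2}\nabla w$. Then $\mu$ competes for $\ca$. The measure cancels in $\partial_t(u+w)=\Div(\xi-\eta)$, so that $u+w$ competes for $\capv$ after smoothing.

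To solve~\eqref{eq:formal}, we treat $\xi$ and $\eta$ as independent unknowns and impose a single convex energy inequality. A minimax argument then produces a solution in each neighborhood of $K$, see Lemma~\ref{lem:system}. The bounds $0\le u,w\le1$ come from truncating smooth test functions. Since the problem is convex, weak convergence suffices to shrink the neighborhood to $K$. The nonlinear relations for $\xi$ and $\eta$ are recovered at the very end from the equality case of Young's inequality, see Proposition~\ref{prop:upper}.

\subsection*{Origin of the ideas}
A backward equation is used to build a competitor for the variational capacity already in~\cite{Pierre}, and again in~\cite{AKP,MS}. The average of a forward and an adjoint potential occurs in the Dirichlet principle of Gaudilli\`ere and Landim~\cite{GL} for nonreversible Markov chains. Encoding a parabolic equation by equality in Young's inequality is the principle of Brezis and Ekeland~\cite{BE} and Nayroles~\cite{Nayroles}. Existence proofs based on it were given by Auchmuty~\cite{Auchmuty} and Ghoussoub and Tzou~\cite{GT}. Lemma~\ref{lem:minimax} is a form of the classical minimax theorem of Kneser and Fan~\cite{Fan}. Our contribution is the convex formulation of the coupled problem~\eqref{eq:formal}, its solution by truncation of test functions, and its application to capacity.

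\section{Preliminaries}

Throughout, $\Omega\subset\R^n$ is bounded and open, $1<p<\infty$, $p'=\frac p{p-1}$ and $q=\max\{p,p'\}$. We put $Q=\Omega\times\R$. Unless indicated otherwise, double integrals and the norms $\|\cdot\|_r$ are taken over $Q$ with respect to Lebesgue measure.

\subsection{Function spaces}
The space $\V=L^p(\R;W^{1,p}_0(\Omega))$ with the norm $\|\nabla\cdot\|_p$ is reflexive, and $C_0^\infty(Q)$ is dense in it. For a distribution $f$ on $Q$ we set
$$
\|f\|_{\V'}=\sup\big\{|\langle f,a\rangle|: a\in C_0^\infty(Q),\ \|\nabla a\|_p\le1\big\}.
$$
Then $\|\Div G\|_{\V'}\le\|G\|_{p'}$, and Poincar\'e's inequality gives $\|f\|_{\V'}\le c(p,\Omega)\|f\|_{p'}$. By density,
\begin{equation}\label{eq:dual}
\Big|\iint g\,\partial_t\varphi\Big|\le\|\partial_t\varphi\|_{\V'}\|\nabla g\|_p
\qquad\text{for all } g\in\V,\ \varphi\in C_0^\infty(Q).
\end{equation}
Replacing $Q$ by $\Omega_T$, we define $\V(\Omega_T)$ and $\|\cdot\|_{\V'(\Omega_T)}$ in the same way. The analogue of~\eqref{eq:dual} holds on $\Omega_T$, and $\|\cdot\|_{\V'(\Omega_T)}\le\|\cdot\|_{\V'}$.

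We write $g_h$ for the convolution of $g$ in time with a smooth even probability density $\varrho_h$ supported in $(-h,h)$. This operation is symmetric and maps $C_0^\infty(Q)$ into itself. It does not increase the norm of $\V$, and hence it does not increase $\|\cdot\|_{\V'}$.

\subsection{The two capacities}\label{sec:def}
The following definitions are those of~\cite{KKKP,MS}.

\begin{definition}\label{def:cap}
Let $K\subset\Omega_\infty$ be compact. A nonnegative Radon measure $\mu$ with $\spt\mu\subset K$ is \emph{admissible} if there is a function $u$ with $0\le u\le1$, $u\in\V(\Omega_\tau)$ for all $\tau<\infty$, and $\frac1\delta\iint_{\Omega_\delta}u^2\to0$ as $\delta\downarrow0$, such that
\begin{equation}\label{eq:weak}
\iint -u\,\partial_ta+|\nabla u|^{p-2}\nabla u\cdot\nabla a=\int a\dd\mu
\end{equation}
for all $a\in C_0^\infty(\Omega_\infty)$. The supremum of $\mu(K)$ over all admissible measures is denoted by $\ca(K,\Omega_\infty)$.
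\end{definition}

The solution that we construct vanishes for small $t$, so the precise sense in which the initial values are attained in $L^2$ will not matter.

\begin{definition}
For a compact set $K\subset\Omega_T$, let
$$
\capv(K,\Omega_T)=\inf\big\{\|\varphi\|_{\W(\Omega_T)}:\varphi\in C_0^\infty(Q),\ \varphi\ge\chi_K\big\},
$$
where
$$
\|\varphi\|_{\W(\Omega_T)}=\iint_{\Omega_T}|\nabla\varphi|^p+\|\partial_t\varphi\|_{\V'(\Omega_T)}^{p'}+\sup_{0<t<T}\int_\Omega\varphi(x,t)^2\dd x .
$$
\end{definition}

For $\varphi\in C_0^\infty(Q)$, the choice $g=\varphi\chi_{\{t<\tau\}}$ in~\eqref{eq:dual} shows that $\int_\Omega\varphi(x,\tau)^2\dd x\le2\|\partial_t\varphi\|_{\V'}\|\nabla\varphi\|_p$. Thus Young's inequality yields, for every $0<T\le\infty$,
\begin{equation}\label{eq:W}
\|\varphi\|_{\W(\Omega_T)}\le(q+2)\Big(\tfrac1p\|\nabla\varphi\|_p^p+\tfrac1{p'}\|\partial_t\varphi\|_{\V'}^{p'}\Big).
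\end{equation}

\subsection{Approximation by smooth functions}
We use the following standard fact.

\begin{lemma}\label{lem:density}
Suppose that $g\in\V$ satisfies $0\le g\le M$ and vanishes outside $\Omega\times I$, where $I$ is a bounded open interval. Then there are $g_i\in C_0^\infty(\Omega\times I)$ with $0\le g_i\le M$ and $g_i\to g$ in $\V$ and in $L^r(Q)$ for all $1\le r<\infty$.
\end{lemma}

\begin{proof}
Take $a_i\in C_0^\infty(\Omega\times I)$ with $a_i\to g$ in $\V$ and a.e. Since $\nabla g=0$ a.e.\ where $g\in\{0,M\}$, dominated convergence shows that the truncations $\min\{\max\{a_i,0\},M\}$ also converge to $g$ in $\V$. They are Lipschitz with compact support in $\Omega\times I$, and we mollify them to get $g_i$. Convergence in $L^r$ follows from convergence in $L^p$ and the uniform bound, because $|\Omega\times I|<\infty$.
\end{proof}

The next lemma produces competitors for $\capv$. Because $v$ is bounded, no condition on $\partial\Omega$ or on $p$ is needed.

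\begin{lemma}\label{lem:smooth}
Let $U\Subset Q$ be open and $K\subset U$ compact. Suppose that $v\in\V$ is bounded, $v\ge\chi_U$ a.e., and $\partial_tv=\Div G$ in $Q$ with $G\in L^{p'}(Q,\R^n)$. Then for each $\eps>0$ there is $\varphi\in C_0^\infty(Q)$ with $\varphi\ge\chi_K$ and
\begin{equation}\label{eq:smooth}
\|\nabla(\varphi-v)\|_p<\eps,\qquad\|\partial_t\varphi\|_{\V'}<\|G\|_{p'}+\eps .
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta\in C_0^\infty(\R,[0,1])$ equal $1$ near $0$, and put $\theta_L(t)=\theta(t/L)$ and $\tilde v=\theta_Lv$. Then $\partial_t\tilde v=\Div(\theta_LG)+\theta_L'v$. Since $v$ and $\Omega$ are bounded, $\|\theta_L'v\|_{p'}=O(L^{-1/p})$. Hence we can fix $L$ so large that $\tilde v=v$ in $U$ and~\eqref{eq:smooth} holds with $\tilde v$ in place of $\varphi$.

Choose $\psi\in C_0^\infty(U,[0,1])$ with $\psi=1$ near $K$. Fix $h$ so small that $\psi_h=1$ on $K$ and~\eqref{eq:smooth} holds with $\tilde v_h$ in place of $\varphi$. Lemma~\ref{lem:density} provides nonnegative $g_i\in C_0^\infty(Q)$ with $g_i\to\tilde v-\psi$ in $\V$ and in $L^{p'}(Q)$. The functions $\varphi_i=(\psi+g_i)_h\in C_0^\infty(Q)$ satisfy $\varphi_i\ge\psi_h\ge\chi_K$ and $\varphi_i\to\tilde v_h$ in $\V$. Moreover, $\partial_t\varphi_i=(\psi+g_i)*\varrho_h'\to\partial_t\tilde v_h$ in $L^{p'}(Q)$, and thus with respect to $\|\cdot\|_{\V'}$. So $\varphi=\varphi_i$ has the required properties for large $i$.
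\end{proof}

\subsection{A minimax lemma}

\begin{lemma}\label{lem:minimax}
Let $X$ be a convex subset of a topological vector space and let $Y$ be a vector space. Let $\Psi\colon X\times Y\to\R$ be convex and lower semicontinuous in the first variable and affine in the second. Assume that
\begin{enumerate}
\item[(i)] the set $\{z\in X:\Psi(z,y_o)\le1\}$ is compact for some $y_o\in Y$;
\item[(ii)] for each $y\in Y$ there is $z\in X$ with $\Psi(z,y)\le0$.
\end{enumerate}
Then there is $z\in X$ with $\Psi(z,y)\le0$ for all $y\in Y$.
\end{lemma}

\begin{proof}
By (i), it is enough to show that the closed sets $\{\Psi(\cdot,y)\le\eps\}$, $y\in Y$, $\eps>0$, have the finite intersection property. Otherwise there are $y_1,\dots,y_N$ and $\eps>0$ such that $(\eps,\dots,\eps)$ lies outside the convex set
$$
\big\{r\in\R^N:\text{there is $z\in X$ with $r_i\ge\Psi(z,y_i)$ for all $i$}\big\}.
$$
This set is stable under increasing any coordinate. Separation in $\R^N$ therefore gives $\lambda_i\ge0$ with $\sum\lambda_i=1$ and $\Psi(z,\sum\lambda_iy_i)=\sum\lambda_i\Psi(z,y_i)\ge\eps$ for all $z\in X$. This contradicts (ii).
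\end{proof}

\section{Comparison of the two capacities}

In this section $0<T\le\infty$, and $K\subset\Omega_T$ is a nonempty compact set. We fix $0<t_o<t_1<t_2<T$ with $K\subset\Omega\times(t_o,t_1)$.

\subsection{Lower bound for the variational capacity}

\begin{proposition}\label{prop:lower}
If $\mu$ is admissible for $K$ and $\varphi\in C_0^\infty(Q)$ satisfies $\varphi\ge\chi_K$, then $\mu(K)\le2\cdot3^q\,\|\varphi\|_{\W(\Omega_T)}$.
\end{proposition}

\begin{proof}
Let $m=\mu(K)$. Take $u$ as in Definition~\ref{def:cap}, extend it by zero to $t\le0$, and write $A=|\nabla u|^{p-2}\nabla u$. Then~\eqref{eq:weak} holds for all $a\in C_0^\infty(Q)$. Indeed, cutting off $a$ in the time interval $(0,\delta)$ creates a term of size $O(\frac1\delta\iint_{\Omega_\delta}u)$, which tends to zero. Let $\zeta=\zeta(t)$ be smooth and nonincreasing, with $\zeta=1$ for $t\le t_1$ and $\zeta=0$ for $t\ge t_2$.

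Approximate $u\chi_{\{t<t_2+1\}}$ by functions $0\le g_i\le1$ as in Lemma~\ref{lem:density}. For $h<1$, we test~\eqref{eq:weak} with $a=(\zeta(g_i)_h)_h\le1$ and obtain
$$
\iint\zeta\,(g_i)_h\,\partial_tu_h+\zeta A_h\cdot\nabla(g_i)_h\le m .
$$
Since $\partial_tu_h$ is bounded, we may let $i\to\infty$, which replaces $(g_i)_h$ by $u_h$. The first term then equals $-\frac12\iint\zeta'u_h^2$. Letting $h\to0$, we arrive at
\begin{equation}\label{eq:energy}
\tfrac12\iint|\zeta'|u^2+\iint\zeta|\nabla u|^p\le m .
\end{equation}

Now let $N=\|\varphi\|_{\W(\Omega_T)}$ and test~\eqref{eq:weak} with $\zeta\varphi$. Using~\eqref{eq:dual} on $\Omega_T$, H\"older's inequality, $\int|\zeta'|\dd t=1$ and~\eqref{eq:energy}, we get
\begin{align*}
m\le\int\zeta\varphi\dd\mu
&=\iint_{\Omega_T}-\zeta u\,\partial_t\varphi-\zeta'u\varphi+\zeta A\cdot\nabla\varphi\\
&\le m^{1/p}N^{1/p'}+(2mN)^{1/2}+m^{1/p'}N^{1/p}.
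\end{align*}
If $m>2\cdot3^qN$, each of the last three terms is less than $m/3$, which is impossible.
\end{proof}

\subsection{A forward-backward system}
We consider tuples $z=(u,w,\xi,\eta,\mu)$, where $u,w\in\V$, $\xi,\eta\in L^{p'}(Q,\R^n)$, and $\mu$ is a nonnegative Radon measure with compact support in $Q$. Their energy is
$$
\E(z)=\iint\tfrac1p\big(|\nabla u|^p+|\nabla w|^p\big)+\tfrac1{p'}\big(|\xi|^{p'}+|\eta|^{p'}\big).
$$
The convex version of the system~\eqref{eq:formal} consists of the conditions
\begin{gather}
0\le u,w\le1\ \text{ a.e. in }Q,\qquad u=0\ \text{ a.e. in }\{t<t_o\},\label{eq:box}\\
\iint-u\,\partial_ta+\xi\cdot\nabla a=\int a\dd\mu=\iint w\,\partial_ta+\eta\cdot\nabla a
\quad\text{for all }a\in C_0^\infty(Q),\label{eq:system}\\
\E(z)\le\mu(Q).\label{eq:mass}
\end{gather}
Note that~\eqref{eq:system} implies
\begin{equation}\label{eq:sum}
\partial_t(u+w)=\Div(\xi-\eta)\quad\text{in }Q.
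\end{equation}

\begin{lemma}\label{lem:system}
Let $U\Subset\Omega\times(t_o,\infty)$ be open and nonempty, and let $\psi\in C_0^\infty(Q,[0,1])$ equal $1$ on $\overline U$. Then there is a tuple $z$ satisfying \eqref{eq:box}--\eqref{eq:mass} and
\begin{equation}\label{eq:U}
\spt\mu\subset\overline U,\qquad u+w\ge1\ \text{ a.e. in }U.
\end{equation}
Moreover, $\mu(Q)\le C_\psi$, where $C_\psi$ depends only on $p$ and $\psi$.
\end{lemma}

\begin{proof}
Let $X$ be the set of tuples satisfying~\eqref{eq:box} and~\eqref{eq:U}. It is convex, and it is closed if we use the weak topology for $u,w,\xi,\eta$ and the weak-$*$ topology of $C(\overline U)'$ for $\mu$. For $z\in X$ and $(a,b)\in Y=C_0^\infty(Q)^2$, define
\begin{align*}
\Psi(z;a,b)=\E(z)+\int(a+b-1)\dd\mu
&+\iint\big(u\,\partial_ta-\xi\cdot\nabla a\big)\\
&-\iint\big(w\,\partial_tb+\eta\cdot\nabla b\big).
\end{align*}
This function is convex and lower semicontinuous in $z$ and affine in $(a,b)$. We check the two assumptions of Lemma~\ref{lem:minimax}.

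(i) By $|u-w|\le1$ and Young's inequality,
\begin{equation}\label{eq:coercive}
\Psi(z;\psi,\psi)\ge\tfrac12\E(z)+\mu(Q)-C_\psi,\qquad
C_\psi=\|\partial_t\psi\|_1+c(p)\|\nabla\psi\|_p^p .
\end{equation}
Hence the closed set $\{\Psi(\cdot\,;\psi,\psi)\le1\}$ is bounded, and it is compact by the Banach--Alaoglu theorem.

(ii) Let $(a,b)\in Y$. If $a+b<1$ at some point $P\in\overline U$, then $z=(0,\psi,0,0,\lambda\delta_P)\in X$ satisfies $\Psi(z;a,b)\le0$ for large $\lambda$. Otherwise $a+b\ge1$ on $\overline U$. With $H(s)=\min\{\max\{s,0\},1\}$, we then choose $\mu=0$ and
$$
u=H(a)\chi_{\{t>t_o\}},\quad w=H(b),\quad\xi=|\nabla a|^{p-2}\nabla a,\quad\eta=|\nabla b|^{p-2}\nabla b .
$$
This tuple belongs to $X$, because $u+w\ge H(a)+H(1-a)=1$ in $U$. Since $|\nabla u|\le|\nabla a|$ and $|\nabla w|\le|\nabla b|$, we have
$$
\E(z)\le\iint|\nabla a|^p+|\nabla b|^p=\iint\xi\cdot\nabla a+\eta\cdot\nabla b .
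$$
With the primitive $\Theta(s)=\int_0^sH\ge0$, it follows that
$$
\Psi(z;a,b)\le\iint_{\{t>t_o\}}\partial_t\Theta(a)-\iint\partial_t\Theta(b)
=-\int_\Omega\Theta(a(x,t_o))\dd x\le0 .
$$

Lemma~\ref{lem:minimax} now gives $z\in X$ with $\Psi(z;\cdot,\cdot)\le0$ on $Y$. The linear part of this affine function must vanish, which is~\eqref{eq:system}. The inequality $\Psi(z;0,0)\le0$ is~\eqref{eq:mass}, and~\eqref{eq:coercive} gives $\mu(Q)\le C_\psi$.
\end{proof}

\subsection{Upper bound for the variational capacity}

\begin{proposition}\label{prop:upper}
There is an admissible measure $\mu$ for $K$ such that
$$
\capv(K,\Omega_T)\le(q+2)2^{q-1}\mu(K).
$$
\end{proposition}

\begin{proof}
Let $U_j$ be the open $\frac\delta j$-neighborhood of $K$, $j\in\N$, where $\delta>0$ is so small that $U_1\Subset\Omega\times(t_o,\infty)$. We apply Lemma~\ref{lem:system} to each $U_j$ with the same $\psi$. This gives tuples $z_j=(u_j,w_j,\xi_j,\eta_j,\mu_j)$ with $\E(z_j)\le\mu_j(Q)\le C_\psi$. Along a subsequence, $z_j$ converges to a tuple $z=(u,w,\xi,\eta,\mu)$, weakly in the first four components and weakly-$*$ in $C(\overline{U_1})'$ in the last one. Then $\spt\mu\subset K$ and $\mu_j(Q)\to m:=\mu(K)$, and $z$ again satisfies \eqref{eq:box}--\eqref{eq:mass}.

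In view of~\eqref{eq:sum} and~\eqref{eq:U}, Lemma~\ref{lem:smooth} applies to $u_j+w_j$ and provides $\varphi_j\in C_0^\infty(Q)$ with $\varphi_j\ge\chi_K$ and
$$
\|\nabla(\varphi_j-u_j-w_j)\|_p<\tfrac1j,\qquad
\|\partial_t\varphi_j\|_{\V'}<\|\xi_j-\eta_j\|_{p'}+\tfrac1j .
$$
By~\eqref{eq:W}, we conclude that
$$
\capv(K,\Omega_T)\le\limsup_{j\to\infty}\|\varphi_j\|_{\W(\Omega_T)}
\le(q+2)2^{q-1}\limsup_{j\to\infty}\E(z_j)\le(q+2)2^{q-1}m .
$$

It remains to show that $\mu$ is admissible. We have $\varphi_j\rightharpoonup u+w$ in $\V$. For $g\in C_0^\infty(Q)$, this and~\eqref{eq:sum} imply
$$
-\iint g\,\partial_t\varphi_j=\iint\varphi_j\,\partial_tg
\longrightarrow\iint(u+w)\,\partial_tg=\iint(\xi-\eta)\cdot\nabla g .
$$
Since $\|\partial_t\varphi_j\|_{\V'}$ is bounded, \eqref{eq:dual} and density show that $-\iint g\,\partial_t\varphi_j\to\iint(\xi-\eta)\cdot\nabla g$ for every $g\in\V$, in particular for $g=u-w$. We test both equations~\eqref{eq:system} for the limit $z$ with $\varphi_j$ and add them. As $\varphi_j\ge1$ on $K$, this yields
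\begin{align*}
2m\le2\int\varphi_j\dd\mu
&=\iint-(u-w)\,\partial_t\varphi_j+(\xi+\eta)\cdot\nabla\varphi_j\\
&\longrightarrow\iint(\xi-\eta)\cdot\nabla(u-w)+(\xi+\eta)\cdot\nabla(u+w)\\
&=2\iint\xi\cdot\nabla u+\eta\cdot\nabla w .
\end{align*}
Together with Young's inequality and~\eqref{eq:mass}, we obtain
$$
m\le\iint\xi\cdot\nabla u+\eta\cdot\nabla w\le\E(z)\le m .
$$
Therefore the pointwise inequality $\xi\cdot\nabla u\le\frac1p|\nabla u|^p+\frac1{p'}|\xi|^{p'}$ is an equality a.e., which means that $\xi=|\nabla u|^{p-2}\nabla u$. The first equation in~\eqref{eq:system} is now~\eqref{eq:weak}. The remaining requirements of Definition~\ref{def:cap} follow from $u\in\V$ and~\eqref{eq:box}.
\end{proof}

The main result follows by combining the two propositions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both capacities of the empty set vanish, so let $K\ne\varnothing$. Taking the supremum over $\mu$ and the infimum over $\varphi$ in Proposition~\ref{prop:lower} gives the first inequality. Proposition~\ref{prop:upper} gives the second one, since $(q+2)2^{q-1}\le2\cdot3^q$.
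\end{proof}

\end{document}
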